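# How large can a Gröbner fan be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct sets of $n$ points in $\mathbb C^d$ with $n^{5d/4-O(\sqrt d)}$ reduced Gröbner bases. The constant $5/4$ is optimal when the variables receive independent random weights. Generic points have $\Theta((n\log n)^{d-1})$ reduced Gröbner bases. This order of magnitude is the maximum over all ideals when $d=2$, and is exceeded by a power of $n$ for every $d\ge4$. We also disprove the 1997 conjecture of Sturmfels and Thomas that the number of facets of a Gröbner cone is bounded in terms of the corank.

## 1. Introduction

Let $I$ be an ideal of colength $n\ge2$ in $d\ge2$ variables. Let $\nu(I)$ be the number of its reduced Gröbner bases, with leading terms marked. This is also the number of maximal cones of its Gröbner fan, and the number of vertices of its state polyhedron. The union of these bases is the universal Gröbner basis $\mathcal U(I)$. For a point set $X$, the symbols $\nu(X)$ and $\mathcal U(X)$ refer to its vanishing ideal. Implied constants may depend on $d$.

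### Previous results

Babson, Onn and Thomas [1], extending work of Onn and Sturmfels [9], proved
$$\nu(I)=O\big(n^{2d(d-1)/(d+1)}\big),$$
and computed $\mathcal U(I)$ in $n^{2d+1+o(1)}$ operations. Refinements for points over small finite fields appear in [13].

The best lower bounds I know of come from generic points, whose reduced Gröbner bases correspond to *corner cuts* [9]. Their number is $\Theta(n\log n)$ for $d=2$ [3]. Wagner [12], and independently Rémond, showed that in general it lies between $\Omega(n^{d-1}\log n)$ and $O((n\log n)^{d-1})$. These results leave open the possibility that no ideal does substantially better than generic points.

For individual cones, Sturmfels and Thomas [11, Conjecture 6.1] conjectured that there is a function $\varphi$ such that every Gröbner cone of the toric ideal of an integer matrix of corank $r$ has at most $\varphi(r)$ facets. Hoşten and Maclagan [8] found cones with five and six facets in corank three. The conjecture is recorded as open, even in corank three, in [2, Remark 6.6].

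### New results

A *product distribution* is the law of a weight vector $(1,w_2,\dots,w_d)$ whose entries $w_j$ are independent, positive and atomless. It assigns a probability to each reduced Gröbner basis. Put
$$E(d)=\tfrac54d-5\sqrt d-3.$$

**Theorem 1.** There are sets $X$ of at most $n$ points in $\mathbb C^d$ with $\nu(X)=\Omega(n^{E(d)})$. Under a suitable product distribution, each reduced Gröbner basis of $X$ has probability $O(n^{-E(d)})$. There are also sets of at most $n$ points in $\mathbb C^d$ with $|\mathcal U(X)|=\Omega(n^{E(d-1)})$.

Thus any algorithm that writes down $\mathcal U(I)$ needs $n^{5d/4-O(\sqrt d)}$ steps in the worst case.

**Theorem 2.** For every ideal of colength $n$ over any field, every product distribution and every $\varepsilon\in(0,1)$, some set of
$$O\big(\varepsilon^{1-d}\,n^{5(d-1)/4}(\log n)^{2d^2}\big)$$
reduced Gröbner bases has probability at least $1-\varepsilon$.

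So for product distributions the exponent is $(5/4+o(1))d$.

**Theorem 3.**

- (a) A set of $n$ generic points in $\mathbb C^d$ has $\nu=\Theta((n\log n)^{d-1})$.
- (b) For $d=2$, every ideal of colength $n$ over any field has $\nu=O(n\log n)$.
- (c) For every $d\ge4$, some sets of at most $n$ points in $\mathbb C^d$ have $\nu=\Omega(n^{d-1+(d-3)/9})$.

Part (a) closes the gap in [12]. Part (b) replaces the bound $O(n^{4/3})$ of [1] by the optimal one.

**Theorem 4.** For every $M\ge2$ there is an integer matrix of corank three, with $4M+2$ columns, whose toric ideal has a Gröbner cone with at least $M$ facets. Hence the Sturmfels–Thomas conjecture is false.

Theorem 2 does not count cones of very small probability, so I do not improve the worst-case upper bound on $\nu$ for $d\ge3$. Whether generic points are extremal for $d=3$ also remains open.

The lower bound in Section 3 is inspired by Eppstein's use of convex chains in parametric matroid optimization [5]. The division into short and long exchanges in Section 4 follows ideas of Gusfield [7] and of Edelsbrunner, Valtr and Welzl [4].

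## 2. Tools

For a positive vector $w$, order monomials by weight and break ties lexicographically. A monomial is *standard* if it is not a linear combination of smaller monomials modulo $I$. The set $\lambda_w(I)$ of standard monomials is the *staircase*, and $\nu(I)$ counts the staircases. We use two known facts.

**(F1)** The weight vectors giving a fixed staircase form a convex set.

**(F2)** [1, Proposition 2.2] List the staircase of a monomial order, and any other monomial basis of the quotient, in increasing order. Then the first list is entrywise no larger than the second.

When a single weight $t$ varies, a *wall* is a value of $t$ with different staircases on its two sides. By (F1), the number of staircases on this line has the order of magnitude of one plus the number of walls.

**Lemma 5 (sampling).** Let $Y\subset\mathbb C^d$, and let $U$ be a set of monomials whose restrictions to $Y$ span a space of finite dimension $r$. There is an $r$-point set $G\subset Y$ with the following property. In any order, if a monomial and all smaller monomials lie in $U$, then it is standard for $G$ if and only if it is standard for $Y$.

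*Proof.* Choose $r$ points at which evaluation is injective on that space. The elements of $U$ then satisfy the same linear relations on $G$ as on $Y$. ∎

**Lemma 6 (gluing).** Let $G\subset\mathbb C^e\times\mathbb C^*$ be finite, with last coordinate $z$. Let $B\subset\mathbb C^e$ be a finite set containing the projection of $G$. For $d>e$ there is a set $X\subset\mathbb C^d$ of $|B|+(d-e)|G|$ points such that
$$\lambda_{(w,t_1,\dots,t_{d-e})}(X)=\lambda_w(B)\ \sqcup\ \bigsqcup_i z_i\,\lambda_{(w,t_i)}(G)\big|_{z=z_i}.$$

*Proof.* Let $X$ consist of $B\times\{0\}$ and the points $(p,ze_i)$ with $(p,z)\in G$, where $e_i$ is a unit vector of $\mathbb C^{d-e}$. Evaluating first on $B\times\{0\}$ and then on each copy of $G$ gives
$$I(X)=I(B)\oplus\bigoplus_i z_iI(G)\big|_{z=z_i}\oplus(z_iz_j:i\ne j).$$
The summands involve disjoint sets of monomials. ∎

**Lemma 7 (generic conditions).** Let $V$ be a space of regular functions on an irreducible affine variety whose coordinate ring has a basis of monomials ordered by weight. Requiring vanishing at $r\le\dim V$ generic points removes exactly the $r$ lightest leading monomials of $V$.

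*Proof.* Take a basis $\phi_1,\phi_2,\dots$ of $V$ with increasing leading monomials. The evaluation matrix of $\phi_1,\dots,\phi_r$ at the points is invertible. So no nonzero combination of these functions vanishes at all the points, while every later $\phi_i$ can be corrected by such a combination. ∎

Here "generic" means generic over a countable field of definition of $V$. The same points then work for all orders.

**The hyperbola.** Both constructions use the curve $xy=1$. For $w_x/w_y$ irrational, list the monomials $1,x^\alpha,y^\beta$ by increasing weight as $\theta_1,\theta_2,\dots$. Put $\kappa=(1/w_x+1/w_y)^{-1}$. Since $l=1+\lfloor w(\theta_l)/w_x\rfloor+\lfloor w(\theta_l)/w_y\rfloor$,
$$|w(\theta_l)/\kappa-l|\le1.\tag{1}$$

On the hyperbola, $\theta_1,\dots,\theta_J$ are consecutive integer powers of $x$. They therefore form a basis of the space $\mathbb C^\Xi$ of functions on any set $\Xi$ of $J$ nonzero values of $x$. On $\Xi$, every monomial in $x,y$ is a combination of basis elements of no greater weight.

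## 3. The lower bound

**Proposition 8.** Fix $m\ge1$. For every large integer $Z$ there are a set $G\subset\mathbb C^{2m+6}\times\mathbb C^*$ with $|G|=O_m(Z^{4+8/m})$ and a weight vector $w$ such that $\lambda_{(w,t)}(G)$ takes $\Omega(Z^5)$ values as $t$ varies.

We first build a module with two generators whose effective weights cross $Z$ times. Each crossing splits into $\Omega(Z^4)$ walls. We then realize the module by points.

*Proof.* **Step 1: two polynomials.** Let
$$f=\prod_{j=Z}^{2Z-1}(z^2-u^{8j+2}),\qquad g=\prod_{j=Z}^{2Z-1}(z-u^{4j-1})(z+u^{4j+3}).$$
Both are squarefree. Give $u$ weight $1$ and $z$ weight $t$, where $|t-4i|\le\frac12$ for an integer $i\in[Z,2Z)$.

In each factor, the two weights differ by at least $\frac12$. So the leading monomials $f_i,g_i$ depend only on $i$, and each outweighs the other terms of its polynomial by at least $\frac12$. Their weights are at most $16Z^2$. Each index $j\ne i$ contributes equally to both, and the index $i$ gives
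$$w(g_i)-w(f_i)=t-4i+1.\tag{2}$$

**Step 2: a weighted module.** Put
$$D=\lceil(30Z^2)^{1/m}\rceil,\qquad L=mD,\qquad \delta=(\delta_0,\dots,\delta_m)=(0,1,D,\dots,D^{m-1}).$$
By base-$D$ expansion, every integer $0\le\sigma<30Z^2$ equals $\delta\cdot c$ for some $c\in\mathbb N^{m+1}$ with coordinate sum $|c|=L$.

Choose positive numbers $w_x<w_y<2w_x$ and positive vectors $\eta,\eta'\in\mathbb R^{m+1}$. Take all these numbers, together with $1$, linearly independent over $\mathbb Q$. Take them so small that $w(\theta_Z)$, $\eta\cdot c$ and $\eta'\cdot c$ are below $\frac1{10}$ whenever $|c|=L$. For $\sigma<30Z^2$ put
$$\eta(\sigma)=\min\{\eta\cdot c:|c|=L,\ \delta\cdot c=\sigma\},$$
and put $\eta(\sigma)=0$ for larger $\sigma$. Define $\eta'(\sigma)$ likewise.

Let $\Xi=\{1,\dots,Z\}$ and $R=\mathbb C^\Xi[u,z]$. The module $R\mathbf a\oplus R\mathbf b$ has a vector space basis of *terms*, indexed by $l\le Z$ and $\sigma,k\ge0$. We assign them the weights
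$$w(\theta_lu^\sigma z^k\mathbf a)=1+w(\theta_l)+\sigma+kt+\eta(\sigma),$$
$$w(\theta_lu^\sigma z^k\mathbf b)=w(\theta_l)+\sigma+kt+\eta'(\sigma).$$

Let $N$ consist of the elements $f\phi\,\mathbf a+g\chi\,\mathbf b$, with $\phi,\chi\in R$, such that $\phi+\sqrt\xi\,\chi$ vanishes identically in $u$ whenever $\xi,z$ are positive integers with $\xi+z\le Z+1$. Call a term standard if it is not the leading term of an element of $N$.

Expand in the Newton basis $\psi_k=(z-1)\cdots(z-k)$. Then $N$ is the direct sum, over $\sigma,k\ge0$, of the spaces
$$\big\{u^\sigma\psi_k(f\phi\,\mathbf a+g\chi\,\mathbf b):\ \phi,\chi\in\mathbb C^\Xi,\ \ \phi(\xi)+\sqrt\xi\,\chi(\xi)=0\text{ for }\xi\le Z-k\big\}.$$
By the gap in Step 1, all leading terms of this summand lie in the *block*
$$\{\theta_lu^\sigma z^kf_i\,\mathbf a,\ \ \theta_lu^\sigma z^kg_i\,\mathbf b:\ 1\le l\le Z\}.$$
Different pairs $(\sigma,k)$ give disjoint blocks. So the leading terms of $N$ are exactly those of its summands.

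The $2Z$ functions $\theta_l$ and $\sqrt\xi\,\theta_l$ are distinct real powers of $\xi$. By Descartes' rule of signs, any $Z-k$ of them are independent on $\{1,\dots,Z-k\}$. Hence, for $k<Z$, *the standard terms in the block are its $Z-k$ lightest terms.*

**Step 3: the walls.** By (2), the $l$-th $\mathbf a$-term and the $l'$-th $\mathbf b$-term of a block change order at
$$t=4i+w(\theta_l)-w(\theta_{l'})+\eta(\sigma+\deg_uf_i)-\eta'(\sigma+\deg_ug_i).\tag{3}$$
This value is within $\frac15$ of $4i$. At this value exactly $l+l'-2$ terms of the block are lighter than the tied pair. So the set of standard terms changes if $k=Z+1-l-l'$.

Take
$$Z\le i<2Z,\qquad 0\le\sigma<Z^2,\qquad \theta_l=x^\alpha,\quad\theta_{l'}=y^\beta,\qquad 1\le\alpha,\beta\le Z/8.$$
Then $l\le1+2\alpha$ and $l'\le1+3\beta$, so the required $k$ lies in $[0,Z)$. All terms of the block have weight below $26Z^2$.

The value (3) determines $i$, $\alpha$, $\beta$ and the vector $c$ attaining $\eta(\sigma+\deg_uf_i)$, by linear independence over $\mathbb Q$. It therefore determines $\sigma$. We have found $\Omega(Z^5)$ distinct values of $t$ at which the standard terms change.

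**Step 4: realization.** Let $Y_0$ consist of the tuples $(\xi,u,z,a_0,b_0)$, with $\xi\in\Xi$ and $z\ne0$, of the following three kinds:

- $f(u,z)=0$ and $(a_0,b_0)=(1,0)$;
- $g(u,z)=0$ and $(a_0,b_0)=(0,1)$;
- $z$ is a positive integer, $\xi+z\le Z+1$, $fg\ne0$ and $(a_0,b_0)=(1/f,\sqrt\xi/g)$.

Since $f$ and $g$ are squarefree, $A\mathbf a+B\mathbf b$ lies in $N$ if and only if $a_0A+b_0B$ vanishes on $Y_0$.

Use the $2m+7$ coordinates $x,y,a,b,p_0,\dots,p_m,q_0,\dots,q_m,z$. Let $Y$ be the image of $Y_0\times(\mathbb C^*)^3$ under the map that retains $z$ and sets
$$x=\xi,\quad y=\xi^{-1},\quad p_j=\rho_1u^{\delta_j},\quad q_j=\rho_2u^{\delta_j},\quad a=\rho_3\rho_1^{-L}a_0,\quad b=\rho_3\rho_2^{-L}b_0.$$
The ideal $I(Y)$ is graded by the exponents of $(\rho_1,\rho_2,\rho_3)$, so standardness is decided within each degree. The monomials of degree $(0,0,1)$ are $ap^cx^\alpha y^\beta z^k$ and $bq^cx^\alpha y^\beta z^k$ with $|c|=L$. Let $\pi$ be the linear map sending them to $\xi^{\alpha-\beta}u^{\delta\cdot c}z^k\mathbf a$ and $\xi^{\alpha-\beta}u^{\delta\cdot c}z^k\mathbf b$. In this degree, $I(Y)$ equals $\pi^{-1}(N)$.

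Assign the weights
$$w(p_j)=Z^2+\delta_j+\eta_j,\quad w(q_j)=Z^2+\delta_j+\eta'_j,\quad w(a)=LZ^2+1,\quad w(b)=LZ^2.$$
Each term with $\sigma<30Z^2$ has a monomial lift whose weight is larger by exactly $2LZ^2$. It is obtained from the minimizing vector $c$, and does not depend on $t$.

For $\tau<30Z^2$, the map $\pi$ sends the span of the monomials of weight at most $2LZ^2+\tau$ onto the span of the terms of weight at most $\tau$. For all but finitely many $t$ in our intervals, neither list has ties in this range. Comparing dimensions of the quotients shows that a term in this range is standard if and only if its lift is standard for $Y$. So the changes found in Step 3 also occur for $Y$.

**Step 5: sampling.** Let $U$ be the set of monomials of weight at most $3LZ^2$ when $t=3Z$. For large $Z$ we have $L\ge30$. Then, for every $t$ under consideration, $U$ contains the lifts of the terms used in Step 3 and all smaller monomials.

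On $Y$, each monomial of $U$ is a function of $\xi$ times $a^{j}b^{j'}\rho_1^r\rho_2^{r'}u^\sigma z^k$, where
$$j,j'\le3,\qquad r,r'\le3L,\qquad\sigma\le3LZ^2,\qquad k\le LZ.$$
These functions span a space of dimension $O(L^4Z^4)=O_m(Z^{4+8/m})$. Lemma 5 gives $G$. ∎

**Proof of Theorem 1.** We may assume $E(d)>0$. Take $m=\lfloor\sqrt d\rfloor$ and $e=2m+6<d$. Apply Lemma 6 to Proposition 8, with $B$ the projection of $G$. This gives $O(Z^{4+8/m})$ points with $\Omega(Z^{5(d-e)})$ staircases. Take $Z$ as large as $n$ allows. The resulting exponent is
$$\frac54\cdot\frac m{m+2}(d-2m-6)\ \ge\ \frac54\Big(1-\frac2{\sqrt d}\Big)(d-2\sqrt d-6)\ \ge\ E(d).$$

For the distribution, choose each $t_i$ independently and uniformly among $\Omega(Z^5)$ values that give distinct staircases of $G$. Add the vector $(\zeta,\zeta^2T_2,\dots,\zeta^dT_d)$, with the $T_j$ independent and uniform in $[1,2]$. For small $\zeta>0$ this reproduces lexicographic tie-breaking, so it changes none of these staircases. Dividing by the first coordinate, which is constant, gives the required product distribution.

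Finally, take such a point set in $\mathbb C^{d-1}$ and append a coordinate $s$ with generic values. Let $\lambda$ be a staircase of the original set. Giving $s$ a large weight yields a reduced Gröbner basis containing $s-\sum_{\mu\in\lambda}c_\mu\mu$, and all $c_\mu$ are nonzero by genericity. Different staircases give different polynomials. ∎

## 4. Upper bounds

Fix $d-1$ weights that are linearly independent over $\mathbb Q$. Let the weight $t$ of the remaining variable decrease from $\infty$ to $0$. Write exponent vectors as $(v,k)\in\mathbb N^{d-1}\times\mathbb N$.

Let $\lambda$ and $\lambda'$ be the staircases just above and just below a wall $t_0$. Applying (F2) in both directions shows that their sorted lists of weights at $t_0$ agree. Sort both by the order just above $t_0$, and match corresponding entries $(v,k)\mapsto(v',k')$. By (F2), $k'\ge k$. If $k'=k$, then $v'=v$ by independence. Otherwise
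$$w\cdot v'<w\cdot v,\qquad t_0=\frac{w\cdot(v-v')}{k'-k}.\tag{4}$$

We may thus regard the staircase as $n$ particles. At least one particle moves at each wall, and a move determines its wall. Along each trajectory, $k$ increases and $w\cdot v$ decreases. Since staircases are closed under division, every position satisfies
$$(k+1)\prod_i(v_i+1)\le n.\tag{5}$$

**Proof of Theorem 3(b).** For a move put $\alpha=v-v'$ and $\beta=k'-k$. By (4), moves with $\alpha\beta\le n$ account for $O(n\log n)$ walls. If $\alpha\beta>n$, then (5) gives $k+1\le n/\alpha<\beta$, so the move at least doubles $k+1$. Each particle makes at most $\log_2n$ such moves. ∎

**Proposition 9.** The line above meets at most $H=O(n^{5/4}\log^{2d}n)$ staircases.

*Proof.* Put $h=n^{1/4}$. Divide the values $k\ge h$ into $O(\log n)$ ranges $[K,2K)$ with $K=2^jh$. Each particle makes $O(h)$ moves that start at $k<h$, and $O(\log n)$ moves between different ranges.

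Now consider moves within one range. By (5), $v$ and $v'$ lie in the set $\{v:\prod(v_i+1)\le n/K\}$, which has $r=O((n/K)\log^{d-2}n)$ elements. Rank its elements by weight. Call a move *short* if $k'-k\le K/h$ and the rank drops by at most $r/h$.

By monotonicity, each particle makes at most $2h$ moves in this range that are not short. By (4), the short moves account for at most
$$\frac Kh\cdot r\cdot\frac rh=O\Big(\frac{n^2\log^{2d-4}n}{Kh^2}\Big)=O(n^{5/4}\log^{2d-4}n)$$
walls. Sum over particles and ranges. ∎

**Proof of Theorem 2.** For $d=2$ use Proposition 9. Otherwise put $e=d-1$. Let $\mu$ be the product measure on $\mathbb R^e_{>0}$, and let $C$ run over the regions on which the staircase is constant. Let $C_i$ be the projection of $C$ along the $i$-th coordinate, and $\mu_i$ the corresponding marginal.

Almost surely, $1,w_2,\dots,w_d$ are linearly independent over $\mathbb Q$. So Proposition 9 gives $\sum_C\mu_i(C_i)\le H$ for each $i$. The Loomis–Whitney inequality for product measures [6] states that $\mu(C)^{e-1}\le\prod_i\mu_i(C_i)$. By Hölder's inequality,
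$$\sum_C\mu(C)^{1-1/e}\le H.$$
Hence the regions with $\mu(C)<(\varepsilon/H)^e$ have total measure at most $\varepsilon$. There are at most $(H/\varepsilon)^e$ other regions. ∎

## 5. Generic points

For positive reals $L_1,\dots,L_e$ and $\omega\in\mathbb R^e_{>0}$, put
$$S(\omega,\tau)=\Big\{v\in\mathbb N^e:\sum_i\omega_iv_i/L_i\le\tau\Big\}.$$
The next lemma says that this set usually determines the direction of $\omega$ to high precision. We use the maximum norm.

**Lemma 10.** Fix $e\ge2$ and $\gamma>0$. There are constants $L_0\ge2$ and $K$ such that the following holds whenever all $L_i\ge L_0$. Put $M=\prod L_i$. There is an open set $\mathcal O\subset(1,2)^e$ of measure at least $\frac12$ such that
$$\omega\in\mathcal O,\quad\tau\ge\gamma,\quad S(\omega,\tau)=S(\omega',\tau')\quad\Longrightarrow\quad|\omega-\omega'\tau/\tau'|\le K/M.$$
Consequently $\mathcal O$ contains $\Omega(M^{e-1})$ vectors, which may be chosen generic, no two of which define the same set with thresholds at least $\gamma$.

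*Proof.* Let $\Lambda=\prod L_i^{-1}\mathbb Z$, a lattice of covolume $1/M$. Put $\rho=1/L_0$ and $\eta=\delta\rho^{1-e}/M$, with $\delta\in(0,1)$ to be chosen. Note that $\eta<1/L_i\le\rho$. Let
$$B_\omega=\{p:|p|\le\rho,\ |\omega\cdot p|\le\eta\}.$$

Choose $\omega$ uniformly in $(1,2)^e$. A nonzero lattice point on a coordinate axis never lies in $B_\omega$. Any other nonzero $p$ does so with probability at most $2\eta/|p|$.

For a support $A$ with $|A|\ge2$, at most $\prod_{i\in A}2rL_i$ lattice points have support $A$ and norm at most $r$. By dyadic summation, the sum of $1/|p|$ over those of norm at most $\rho$ is
$$O\Big(\rho^{|A|-1}\prod_{i\in A}L_i\Big)=O(\rho^{e-1}M).$$
So $B_\omega$ contains a nonzero lattice point with probability $O_e(\delta)$. Fix $\delta=\delta(e)$ to make this at most $\frac12$. Let $\mathcal O$ be the set of $\omega$ for which there is no such point.

The volume of $B_\omega$ is $\Omega_e(\rho^{e-1}\eta)=\Omega_e(1/M)$. For $\omega\in\mathcal O$, Minkowski's second theorem therefore bounds all its successive minima in terms of $e$. So every translate of $K_1B_\omega$ meets $\Lambda$, where $K_1$ depends only on $e$.

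Consider the points
$$P_i=\frac{\tau}{e+1}\operatorname{diag}(\omega)^{-1}(\mathbf 1+e_i),\qquad 1\le i\le e,$$
on the hyperplane $\omega\cdot p=\tau$. Using translates centered at $P_i\pm2K_1\eta e_1/\omega_1$, we find lattice points $P_i^\pm$ within $3K_1\rho$ of $P_i$ with
$$0<\pm(\omega\cdot P_i^\pm-\tau)\le3K_1\eta.$$
If $L_0$ is large in terms of $e$ and $\gamma$, these points lie in the positive orthant.

If the two sets agree, the hyperplane $\omega'\cdot p=\tau'$ meets each segment $P_i^-P_i^+$ in a point $P_i'$. Thus $|(\omega-\omega'\tau/\tau')\cdot P_i'|\le3K_1\eta$. For large $L_0$, the matrix with columns $P_i'$ has an inverse of norm $O_e(1/\gamma)$. This proves the implication.

The last assertion follows by greedy selection, because the $K/M$-neighborhood of a ray meets the cube in measure $O(M^{1-e})$. ∎

**Proof of Theorem 3(a).** The upper bound is in [12]. By Lemma 7, the staircase of $n$ generic points consists of the $n$ lightest monomials.

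Apply Lemma 10 with $e=d$ and $\gamma=\frac12$. Let $M$ be the power of two in $(n/2,n]$. There are $\Omega(\log^{d-1}n)$ ways to write $M=\prod L_i$ with powers of two $L_i\ge L_0$. For each of them and for generic $\omega\in\mathcal O$, the staircase is a set $S(\omega,\tau)$ with
$$n\le\prod_i(1+\tau L_i)\le n(\tau+\tfrac12)^d.$$
So $\tau\ge\frac12$, and each factorization gives $\Omega(n^{d-1})$ staircases.

If two factorizations give the same staircase, Lemma 10 shows that their weight vectors are proportional up to bounded factors in each coordinate. Since the products of the $L_i$ agree, the ratios $L_i/L_i'$ are bounded above and below. Each staircase is therefore counted $O(1)$ times. ∎

## 6. Beating generic points from dimension four

We prove Theorem 3(c). A grid of points supplies a fixed staircase with a convex boundary. Many curves then supply particles that cross this boundary in small steps.

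**Construction.** Let $\ell$ be a large integer and $r=\ell^2$. For integers $0\le\sigma\le5\ell^4$ and $0\le k\le5\ell$ put
$$C(\sigma,k)=5\ell^4-\sigma+2r(5\ell-k)^2.$$
This function decreases in both arguments. In coordinates $(x,y,u,z)$, let $Y$ be the union of:

- the $O(\ell^9)$ points $(\xi,\xi^{-1},\sigma+1,k+1)$ with $\xi\in\{1,\dots,C(\sigma,k)\}$;
- for each integer $j\in[\ell^3,2\ell^3)$, a family of $r$ curves $\{(\xi,\xi^{-1},u,\mu u^j):u\ne0\}$.

The parameters $\xi,\mu$ of all $\ell^5$ curves are algebraically independent over $\mathbb Q$. The set $\Xi$ of $x$-values has $J\le2\ell^5$ elements. Take weights
$$w_u=1,\qquad w_x\in(\ell^{-6},4\ell^{-6}),\qquad w_y\in(16\ell^{-6},64\ell^{-6}),$$
linearly independent over $\mathbb Q$. We work in $\mathbb C^\Xi[u,z]$, with its basis of terms $\theta_lu^\sigma z^k$, $l\le J$.

**The standard terms.** Fix $j$, and let $z$ have weight $t=j+s$ with $|s|\le\ell^{-2}$. Define the degree of a term to be $\sigma+jk$. Fix a degree $h\in[4\ell^4,5\ell^4)$.

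For $k\le6\ell$, weight and degree differ by $O(1/\ell)$. For $k>6\ell$, both exceed $5\ell^4+1$. So the leading terms of $I(Y)$ in degree $h$ are those of the space $W$ of its top-degree forms of degree $h$.

The ideal is the direct sum of the ideals of the fibers over $\xi\in\Xi$. The top-degree forms of these fiber ideals are as follows.

- For a grid fiber, they are spanned by the monomials whose exponents lie outside $\{(\sigma,k):C(\sigma,k)\ge\xi\}$. This follows by Newton interpolation.
- For a curve with exponent $j'$, they are the multiples of $z$ if $j'<j$, of $u^{j'}$ if $j'>j$, and of $z-\mu u^j$ if $j'=j$.

Put $C_k=C(h-jk,k)$ for $0\le k\le h/j$. Then $W$ consists of the forms $\sum_k\phi_ku^{h-jk}z^k$ satisfying two conditions:

1. Each $\phi_k\in\mathbb C^\Xi$ vanishes on a prescribed set of $C_k'\ge C_k$ values. Here $C'_k=C_k$ for $1\le k\le\ell$, since then $z$ and all $u^{j'}$ divide $u^{h-jk}z^k$.
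2. $\sum_k\phi_k(\xi)\mu^k=0$ for the $r$ pairs $(\xi,\mu)$ belonging to $j$.

Lift the $\phi_k$ to Laurent polynomials in $x$, which does not change the standard terms. Under condition 1 alone, the leading terms are the $\theta_lu^{h-jk}z^k$ with $l>C_k'$. Call these *candidates*. Apply Lemma 7 on the $(\xi,\mu)$-torus. It shows that condition 2 makes exactly the $r$ lightest candidates standard.

**The walls.** For $1\le k<\ell$ and $1\le i\le r$, put
$$l=C_k+i,\qquad l'=C_{k+1}+r+1-i,\qquad s=w(\theta_l)-w(\theta_{l'}).$$
We have $|l-l'|=O(\ell^3)$, so (1) gives $|s|=O(\ell^{-3})$. At this $s$, the $i$-th candidate in position $k$ ties with the $(r+1-i)$-th candidate in position $k+1$.

We claim that all candidates in other positions are heavier. Let $F(k')=C_{k'}+k's/\kappa$. Its second differences equal $4r$. By (1), the term in position $k'$ with index $C_{k'}+i'$ has weight within $\kappa$ of $h+\kappa(F(k')+i')$.

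The tie gives $|F(k)-F(k+1)|\le r+1$. Convexity then gives $F(k')\ge F(k)+2r-2$ for $k'\ne k,k+1$. The tied weight is at most $h+\kappa(F(k)+r+1)$, which proves the claim because $r>3$.

So exactly $r-1$ candidates are lighter than the tied pair, and $t=j+s$ is a wall.

**Counting distinct walls.** Keep the choices for which $\theta_l$ is a power of $y$ and $\theta_{l'}$ is a power of $x$. Then $t$ determines $j,l,l'$. We have
$$l'-l=(C_{k+1}-C_k)+(r+1-2i).$$
The first bracket is independent of $h$ and increases in steps of $4r$ with $k$. The second has absolute value below $r$. So $t$ determines $k$ and $i$, and then $h$.

Fix $j$ and $k$. As $h$ varies, an interval of at least $\ell^4-r$ values of $l$ occurs with every $i$. Since $4<w_y/w_x<64$, a positive proportion of these $\theta_l$ are powers of $y$. For the same reason, at least one of $\theta_{l'},\theta_{l'+2}$ is always a power of $x$. We therefore keep $\Omega(\ell^4r)$ choices for each $(j,k)$, giving $\Omega(\ell^{10})$ walls in all.

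**Sampling.** Apply Lemma 5 to the monomials with $u$-degree at most $6\ell^4$ and $z$-degree at most $6\ell$. They span a space of dimension $O(\ell^4)$ on each curve. We obtain one set $G\subset Y$ of $O(\ell^9)$ points that has $\Omega(\ell^{10})$ walls for every allowed pair $(w_x,w_y)$.

**Two more parameters.** Let $B_0$ be the projection of $G$ to $(x,y,u)$-space. Form $B$ by adding $\ell^9$ generic points of the surface $xy=1$. By Lemma 7, $\lambda_w(B)$ is the union of $\lambda_w(B_0)$ with all $\theta_lu^\sigma$ of weight at most some $\tau$. There are at least $\ell^9$ monomials of the latter kind, so $\tau\ge\ell^{3/2}/2$.

No multiple of $x^J$ or $y^J$ lies in $\lambda_w(B_0)$. Hence $\lambda_w(B)$ determines the planar set
$$\{(\alpha,\sigma)\in\mathbb N^2:\alpha w_x+\sigma\le\tau-Jw_x\}$$
and its analogue for $y$.

Apply Lemma 10 with $\gamma=\frac14$ and $L_2=\ell^{3/2}$. Take $L_1=\ell^{15/2}/2$ for $x$ and $L_1=\ell^{15/2}/32$ for $y$. It gives $\Omega(\ell^9)$ generic values of each of $w_x$ and $w_y$, in the allowed ranges, such that all the pairs give distinct staircases of $B$.

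Lemma 6 now gives $O(\ell^9)$ points in $\mathbb C^d$ with $\Omega(\ell^{18+10(d-3)})$ staircases. This proves Theorem 3(c). ∎

## 7. Gröbner cones with many facets

We prove Theorem 4. Put $R=6M^2$ and $p_j=R\,(j,(M-j)^2)$ for $1\le j\le M$. In coordinates $(x,y,h)$, let $C$ be the cone generated by $(1,0,0)$, $(0,1,0)$ and the vectors $(p_j,1)$. The points $p_j$ form a strictly convex decreasing chain, so each $(p_j,1)$ spans an extreme ray of $C$.

Define linear forms $l_0=h$ and $l_k=y-kx-c_kh$ for $1\le k\le2M$. Choose the integers $c_k$ so that the forms of the $j$-th *pair*, $l_{2j-1}$ and $l_{2j}$, vanish at $(p_j,1)$. The forms $l_0,l_1,l_2$ have determinant $\pm1$. So the rank-three lattice
$$\{(l_0(v),\dots,l_{2M}(v),-l_0(v),\dots,-l_{2M}(v)):v\in\mathbb Z^3\}\subset\mathbb Z^{4M+2}$$
is saturated. It is the integer kernel of a corank-three matrix of Lawrence type.

Write $v'\sqsubseteq v$ if $l_k(v')$ lies weakly between $0$ and $l_k(v)$ for every $k$. The *Graver vectors* are the $\sqsubseteq$-minimal nonzero elements of $\mathbb Z^3$. For a matrix of Lawrence type, every reduced Gröbner basis consists of the binomials of all Graver vectors [10, Theorem 7.1]. Modulo lineality, the maximal Gröbner cones are therefore the chambers of the arrangement of planes orthogonal to the Graver vectors.

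Each $(p_j,1)$ is a Graver vector, since it is primitive and two independent forms $l_k$ vanish on it. We will show that **every Graver vector lies in $C\cup-C$**. The chamber containing $(1,1,1)$ is then dual to a subcone of $C$ that contains all the $(p_j,1)$. These remain extreme in the subcone, so the chamber has at least $M$ facets.

**Vectors with $h=0$.** The vectors $\pm(1,1),\dots,\pm(1,2M),\pm(0,1)$ divide this plane into unimodular cones on which no $l_k$ changes sign. So every Graver vector in the plane is one of these vectors, and they lie in $C\cup-C$.

**Vectors with $h\ne0$.** By symmetry assume $h\ge1$. Suppose $v=(x,y,h)\in\mathbb Z^3\setminus C$. We first show:

$(*)$ If $k<k'$ belong to different pairs $j<j'$, then $l_k(v)\le-2M$ or $l_{k'}(v)\ge2M$.

Write $(x,y)/h=p_j+\alpha(1,k)+\beta(1,k')$. Then
$$l_k(v)/h=\beta(k'-k),\qquad l_{k'}(v)/h=l_{k'}(p_j,1)-\alpha(k'-k).$$
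Also $l_{k'}(p_j,1)\ge k'R$, because $p_j$ lies above $p_{j'}$ and at least $R$ to its left. If $(*)$ failed, we would have $\beta\ge-2M$ and $\alpha\ge R-2M\ge4M^2$. Then $(x,y)/h\ge p_j$ coordinatewise, contradicting $v\notin C$.

Next we find $k_0$ such that $v'=-(1,k_0,0)$ satisfies $v'\sqsubseteq v$. We have $l_0(v')=0$ and $l_k(v')=k-k_0$ for $k\ge1$. So we need
$$l_k(v)\le k-k_0\ \text{ for }1\le k<k_0,\qquad l_k(v)\ge k-k_0\ \text{ for }k>k_0.$$

If $l_k(v)\le-2M$ for all $k\ge1$, take $k_0=2M$. Otherwise, let $j$ be the first pair containing a form whose value exceeds $-2M$. The forms of earlier pairs have values at most $-2M$. By $(*)$, those of later pairs have values at least $2M$.

If $l_{2j-1}(v)\ge0\ge l_{2j}(v)$, then $(x,y)/h-p_j$ is a nonnegative combination of $(1,2j-1)$ and $(1,2j)$. This again contradicts $v\notin C$. So either $l_{2j}(v)\ge1$, and $k_0=2j-1$ works, or $l_{2j-1}(v)\le-1$, and $k_0=2j$ works.

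Since $v'\ne0$ and $v'\ne v$, the vector $v$ is not a Graver vector. ∎
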